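# A one-page proof that the SIRS process survives exponentially long on expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedrich, Göbel, Klodt, Krejca and Pappik proved that the SIRS process with infection rate at least $c/d$, where $c>1$, has exponential expected survival time on any expander subgraph of degree about $d$. We prove their theorem with one test function and one application of Dynkin's formula. The proof also gives explicit constants, and shows that exponentially long survival from a single infected vertex has probability bounded away from zero.

## 1. The theorem and earlier work

In the *SIRS process* on a finite graph $G$, each vertex is susceptible, infected or recovered. An infected vertex infects each susceptible neighbour at rate $\lambda$ and becomes recovered at rate $1$. A recovered vertex becomes susceptible at rate $\rho>0$.

Let $H$ be a subgraph of $G$, not necessarily induced, with adjacency matrix $A$ and diagonal degree matrix $D$. For $d>0$ and $0\le\eta<1$, call $H$ an *$(n,(1\pm\eta)d,\delta)$-expander* if

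- it has $n$ vertices, all with degree in $[(1-\eta)d,(1+\eta)d]$, and
- the eigenvalues $1=\mu_1\ge\dots\ge\mu_n$ of $D^{-1/2}AD^{-1/2}$ satisfy $|\mu_j|\le\delta$ for $j\ge2$.

The numbers $1-\mu_j$ are the eigenvalues of the normalized Laplacian. The process runs on all of $G$, and $T$ denotes the first time at which no vertex of $H$ is infected.

**Theorem A** (Friedrich, Göbel, Klodt, Krejca and Pappik [1]). *Fix $c>1$ and $\rho>0$. Let $H\subseteq G$ be an $(n,(1\pm\eta)d,\delta)$-expander, where $d\to\infty$ and $\eta,\delta\to0$ as $n\to\infty$. Suppose that $\lambda\ge c/d$, and that initially $H$ has at least one infected vertex and no recovered vertex. Then $\mathbb E T=2^{\Omega(n)}$.*

The threshold is sharp. If $G=H$ and $\lambda\le c/d$ with a constant $c<1$, comparison with the SIS process gives $\mathbb ET=O(\log n)$ [1, 2].

**The known proof.** The proof in [1] has two phases and, in the arXiv version, eight lemmas. Write $i$ and $r$ for the numbers of infected and recovered vertices of $H$.

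The first phase applies optional stopping to a linear potential $i-\alpha r$. It shows that $i$ becomes linear in $n$ with probability at least $1/(n+2)$.

The second phase uses another potential, adapted from the Lyapunov function of Korobeinikov and Wake [3]. One finds a region in which its drift is negative and additional infections help, compares that region with level sets, and bounds the step sizes. The negative-drift theorem of Oliveto and Witt [4], which rests on work of Hajek [5], then gives exponentially many steps. A generalized Wald identity converts steps into time.

I know of no other proof of Theorem A. The extension to gradually declining immunity in [6] reuses the same two phases. On complete graphs, extinction times can be studied through large deviations [7, §4.2.5]. Lam and Nguyen [8] use a monotone comparison process to prove exponential survival on sparse random graphs, assuming large rates or heavy-tailed degrees. Long survival is also known on power-law networks [9] and on connected stars [10]. The results in [7–10] concern other settings and do not give the threshold $1/d$ on general expanders.

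## 2. What is new

The main contribution is a shorter and more elementary proof of Theorem A. It establishes the following non-asymptotic statement. Given $c>1$ and $\rho>0$, put

$$
b=\sqrt c,\qquad K=\frac{2c}{\rho},\qquad \sigma=\frac{c-b}{c+\rho}\in(0,1),\qquad \varepsilon=\frac{\sigma}{K4^{K}} .
$$

**Theorem 1.** *Let $H\subseteq G$ be an $(n,(1\pm\eta)d,\delta)$-expander with $n\ge2K$ and $3\eta+2\delta\le\varepsilon$, and let $\lambda\ge c/d$. Suppose that initially $H$ has $k\ge1$ infected vertices and no recovered vertex. The initial states outside $H$ are arbitrary. Then*

$$
\mathbb E T\ \ge\ \frac{1-b^{-k}}{c}\;b^{\varepsilon n},
\qquad\text{and}\qquad
\mathbb P(T\le t)\ \le\ b^{-k}+ct\,b^{-\varepsilon n}\quad\text{for all }t\ge0 .
$$

Theorem A follows at once. For fixed $c$ and $\rho$, the numbers $b>1$, $K$ and $\varepsilon>0$ are constants, so the hypotheses of Theorem 1 hold for all large $n$.

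The only probabilistic tool we need is **Dynkin's formula** (see [11, Ch. 4]). Let $(X_t)$ be a finite-state Markov chain with jump rates $q(x,y)$ and a given initial state. For a real function $V$ on the states, put $\mathcal LV(x)=\sum_y q(x,y)\,(V(y)-V(x))$. Then every bounded stopping time $\tau$ satisfies

$$
\mathbb E\,V(X_\tau)-V(X_0)=\mathbb E\int_0^\tau\mathcal LV(X_u)\,du .
$$

## 3. Proof of Theorem 1

Let $X_t$ be the configuration on all of $G$ at time $t$. In a given configuration, let $S,I,R$ be the sets of susceptible, infected and recovered vertices of $H$, and let $s,i,r$ be their sizes. Let $a$ be the total rate at which vertices of $H$ become infected, through any edges of $G$.

### Step 1. The infection rate

This step is the usual expander mixing estimate [12, Ch. 5]. For vertex sets $U,W$ of $H$, write $e(U,W)=\mathbf 1_U^{\top}A\mathbf 1_W$, and let $\operatorname{vol}U$ be the sum of the $H$-degrees in $U$.

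The unit vector $v=D^{1/2}\mathbf 1/\sqrt{\operatorname{vol}H}$ is an eigenvector for $\mu_1=1$, so $D^{-1/2}AD^{-1/2}-vv^{\top}$ has operator norm at most $\delta$. Testing this matrix against $D^{1/2}\mathbf 1_U$ and $D^{1/2}\mathbf 1_W$ gives

$$
e(U,W)\le\frac{\operatorname{vol}U\,\operatorname{vol}W}{\operatorname{vol}H}+\delta\sqrt{\operatorname{vol}U\,\operatorname{vol}W}.
$$

Take $U=I$ and $W=I\cup R$. Since $(1-\eta)^2/(1+\eta)\ge1-3\eta$ and $1+\eta\le2$,

$$
\begin{aligned}
e(I,S)=\operatorname{vol}I-e(I,I\cup R)
&\ge\frac{\operatorname{vol}I\,\operatorname{vol}S}{\operatorname{vol}H}-\delta\operatorname{vol}(I\cup R)\\
&\ge d\Big((1-3\eta)\frac{is}{n}-2\delta(i+r)\Big)
\ \ge\ d\Big(\frac{is}{n}-\varepsilon(i+r)\Big).
\end{aligned}
$$

Now $a\ge(c/d)\,e(I,S)$ and $s=n-(i+r)$, so

$$
ci-a\ \le\ c\,\frac{i+r}{n}\,(i+\varepsilon n). \tag{1}
$$

### Step 2. The test function

Define

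$$
g(r)=\varepsilon n\,(1-K/n)^{-r},\qquad z=i-g(r),\qquad V=b^{-z}.
$$

**Claim.** *In every configuration with $i\ge1$, we have $\mathcal LV\le c$.*

Let $h(j)=g(j)-g(j-1)=Kg(j)/n$. Since $1-x\ge4^{-x}$ on $[0,\tfrac12]$ and $n\ge 2K$, we have $g(n)\le4^K\varepsilon n$. Hence, for $0\le j\le n$,

$$
g(j)\ge\varepsilon n,\qquad 0<h(j)\le\sigma,\qquad \rho\,h(j)=\frac{2c\,g(j)}{n}. \tag{2}
$$

This applies to $j=r$, and also to $j=r+1$ because $i\ge1$.

Put $\theta=1-1/b$. We use Bernoulli's inequality, $y^x\le1+(y-1)x$ for $y>0$ and $0\le x\le1$. We also use the identity $b+c\sigma=c-\rho\sigma$, which is the definition of $\sigma$. Only three kinds of transition change $V$.

- An infection in $H$ occurs at rate $a$ and multiplies $V$ by $b^{-1}=1-\theta$.
- A loss of immunity in $H$ occurs at rate $\rho r$ and multiplies $V$ by $b^{-h(r)}\le1-\theta h(r)$.
- A recovery in $H$ occurs at rate $i$ and multiplies $V$ by
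$$
b^{1+h(r+1)}\le b\big(1+(b-1)\sigma\big)=1+\theta(b+c\sigma)\le1+\theta\big(c-\rho h(r)\big).
$$

Adding these contributions, and then using (1) and (2), we get

$$
\begin{aligned}
\mathcal LV&\le\theta V\,\big(ci-a-\rho h(r)(i+r)\big)\\
&\le\theta V\,c\,\frac{i+r}{n}\,\big(i+\varepsilon n-2g(r)\big)\\
&\le c\,\frac{i+r}{n}\;\theta z\,b^{-z}.
\end{aligned}
$$

Finally, $\theta z\le b^z$ for every real $z$. This is trivial for $z\le0$, and for $z>0$ it follows from $\theta\le\ln b$. As $i+r\le n$, the claim is proved.

### Step 3. Dynkin's formula

Initially $V=b^{\varepsilon n-k}$. At time $T$ we have $i=0$, so $V=b^{g(r)}\ge b^{\varepsilon n}$. Moreover, $V$ is always positive, and the claim applies at all times before $T$. Dynkin's formula with $\tau=\min(T,t)$ therefore gives

$$
b^{\varepsilon n}\big(\mathbb P(T\le t)-b^{-k}\big)\ \le\ \mathbb E\,V(X_\tau)-V(X_0)\ \le\ c\,\mathbb E\min(T,t).
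$$

Bounding the right side by $ct$ gives the probability bound. Bounding it by $c\,\mathbb ET$ and letting $t\to\infty$ gives the expectation bound, since either $\mathbb P(T\le t)\to1$ or $\mathbb ET=\infty$. $\qquad\blacksquare$

## 4. Remarks

Nothing in this section is needed for the proof.

**Where the test function comes from.** The quantity $z$ is the height of the process above the curve $i=g(r)$. Recovered vertices reduce the infection rate by about $cir/n$. They also lose immunity at total rate $\rho r$, and each such event raises $z$ by about $g'(r)$. On the curve, the second effect pays for the first as soon as $\rho g'\ge cg/n$. This suggests an exponential $g$. The extra factor $2$ in $K$ pays for the error in the mixing estimate.

Thus $z$ is a curved version of the potential $i-\alpha r$ from the first phase of [1]. Curving it makes one potential work for all values of $r$, so no second phase is needed. Every infection in $H$ decreases $V$, so edges outside $H$ and larger values of $\lambda$ need no separate treatment.

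Exponentiating a potential is the classical gambler's-ruin device, which also underlies [5]. The curve is approximately a level set of $\ln i-Kr/n$. Adding a bounded correction to the logarithm of a population size is in the spirit of the average Lyapunov functions of persistence theory (see [13]).

**Probability of long survival.** Fix $c$ and $\rho$, and take $t=b^{\varepsilon n/2}$ in Theorem 1. Then

$$
\mathbb P\big(T>b^{\varepsilon n/2}\big)\ge1-c^{-k/2}-o(1).
$$

This is bounded away from zero for $k=1$, and tends to $1$ if $k\to\infty$. The argument in the arXiv version of [1] gives a lower bound of order $1/n$ for the probability of exponentially long survival.

**Parameters that depend on $n$.** The outlook of [1] asks about infection rates $(1\pm o(1))/d$, and about rates $\rho$ that depend on $n$. Theorem 1 gives a lower bound on the supercritical side. Fix $\rho_0>0$ and put

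$$
\kappa=\frac{\rho_0\,4^{-4/\rho_0}}{8(2+\rho_0)} .
$$

Let $\rho\ge\rho_0$ and $c=1+\gamma$ with $0<\gamma\le1$. Then $c-b\ge\gamma/2$ and $K\le4/\rho$, so $\varepsilon\ge\kappa\gamma$. Also $\ln b\ge1-1/b\ge\gamma/4$. Hence, if $n\ge8/\rho_0$, $3\eta+2\delta\le\kappa\gamma$ and $\lambda\ge(1+\gamma)/d$, every initial configuration allowed in Theorem 1 satisfies

$$
\mathbb ET\ \ge\ \frac{\gamma}{8}\,\exp\!\Big(\frac{\kappa\gamma^2n}{4}\Big).
$$

This is superpolynomial whenever $\gamma^2n/\log n\to\infty$. The constants have not been optimized.
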